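\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A short proof of $W^{1,q}$ estimates]{A short proof of the $W^{1,q}$ estimates for parabolic equations with singular degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

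\begin{abstract}
Dong and Phan proved interior, boundary, and global $W^{1,q}$ estimates for divergence form parabolic equations whose coefficients are a Muckenhoupt weight in one variable times a partially VMO matrix. We give a short self-contained proof that uses no reverse H\"older inequality, compactness argument, or maximal function. One comparison with a frozen equation gives an a priori estimate, and a Neumann series in a distance-weighted space turns that estimate into local regularity. A one-sided $A_1$ condition lets us treat the interior and the boundary together. We also amend two points in the original global statements.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $J$ be either $\bR$ or $\bR_+=(0,\infty)$, let $T\in(-\infty,\infty]$, and put $X=(-\infty,T)\times\bR^{n-1}\times J$. Given a weight $\mu:J\to(0,\infty)$ and a number $\lambda\ge0$, we are concerned with the equation
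\begin{equation}\label{eqn}
\mu(x_n)a_0(x_n)u_t-\operatorname{div}[\mu(x_n)(\A\nabla u-\F)]+\lambda\mu(x_n)u=\mu(x_n)(f_1+\sqrt\lambda f_2)
\end{equation}
in $X$ or in a cylinder. If $J=\bR_+$, it is supplemented by the conormal condition
\begin{equation}\label{conormal}
\mu(x_n)(\A\nabla u-\F)\cdot\mathbf e_n=0\quad\text{on }\{x_n=0\}.
\end{equation}
All coefficients, including the frozen ones used below, are measurable and satisfy
\begin{equation}\label{ell}
\Lambda^{-1}\le a_0\le\Lambda,\qquad \A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|\A\xi|\le\Lambda|\xi|\qquad(\xi\in\bR^n).
\end{equation}

The weights $x_n^\alpha$ arise in the extension problem for fractional operators \cite{CS}. The H\"older theory for $A_2$ weights goes back to \cite{FKS}, and elliptic $W^{1,q}$ estimates were obtained in \cite{CMP,MP}. Dong and Phan \cite{DP1} developed the $W^{1,q}$ theory of \eqref{eqn} for matrices that are partially VMO in the sense of Kim and Krylov \cite{KK}. For $\mu=x_n^\alpha$ and $a_0=1$ they later gave a mean oscillation proof \cite{DP2}, based on Moser iteration and Schauder type estimates, which also reaches $\alpha\ge1$ and mixed norms. For general weights we know of no proof other than the one in \cite{DP1}. Our purpose is to give a simpler one.

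To state the results, write $z=(t,x)=(z',x_n)$ and $d\mu=\mu(x_n)\,dx\,dt$. For an interval $I$ put $\mu(I)=\int_I\mu$. Let
\[
Q_r'(z')=(t-r^2,t]\times\{y':|y'-x'|<r\},\qquad Q_r(z)=Q'_r(z')\times\big(J\cap(x_n-r,x_n+r)\big),
\]
so that $Q_r(0)$ is a half cylinder when $J=\bR_+$. The partial mean oscillation of $\A$ is
\[
\A^\#_r(z)=\fint_{Q_r(z)}|\A-\bar\A_{r,z}|\,d\mu,\qquad\text{where}\quad\bar\A_{r,z}(y)=\fint_{Q'_r(z')}\A(\tilde z',y)\,d\tilde z'.
\]
We call $\mu$ \emph{$K$-admissible} on a bounded interval $I_0\subset J$ if
\begin{align}
\mu(I)\int_I\mu^{-1}&\le K|I|^2&&\text{for all intervals }I\subset I_0,\label{A2}\\
\mu\big((a,y)\big)&\le K(y-a)\mu(y)&&\text{for a.e. $y\in I_0$ and all $a\in\bar I_0$ with $a<y$}.\label{A1}
\end{align}
These are the $A_2$ condition and the one-sided $A_1$ condition of Sawyer \cite{Saw}.

Lebesgue norms are taken with respect to $\mu$. We write $W^s(\cO)$ for the space of functions with $u,Du\in L^s(\cO)$, and $\cD u=(Du,\sqrt\lambda u)$. A weak solution of \eqref{eqn}--\eqref{conormal} is a function in some $W^s(\cO)$ such that
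\[
\fa_\A(u,\varphi):=\int(-a_0u\varphi_t+\A\nabla u\cdot\nabla\varphi+\lambda u\varphi)\,d\mu=\int\big((\F,f_2)\cdot\cD\varphi+f_1\varphi\big)\,d\mu
\]
for all test functions $\varphi$. Test functions need not vanish on $\{x_n=0\}$; see Section \ref{sec2}. Finally, let $N=n+3$, or $N=n+2$ if $\mu$ is constant. For $q\ge2$, the exponent $p$ is any number with
\begin{equation}\label{p}
1/q\le1/p\le1/q+1/N.
\end{equation}

The first theorem contains both the interior and the boundary estimate.

\begin{theorem}\label{local}
For $q\ge2$ and $K\ge1$ there is $\delta=\delta(n,\Lambda,K,q)>0$ with the following property. Let $z_0=(t_0,x_0',x_{n0})$ with $x_{n0}\in\bar J$, and let $\mu$ be $K$-admissible on $I_0=J\cap(x_{n0}-2,x_{n0}+2)$. Let $R_0\in(0,1/4)$, and assume that $\A_r^\#(z)\le\delta$ for $r\in(0,R_0)$ and $z\in Q_{3/2}(z_0)$. If $\lambda\ge0$ and $u\in W^2(Q_2(z_0))$ is a weak solution of \eqref{eqn}--\eqref{conormal} with $\F,f_2\in L^q$ and $f_1\in L^p$, then
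\begin{multline*}
\Big(\fint_{Q_1(z_0)}|\cD u|^q\,d\mu\Big)^{1/q}\le C\Big(\fint_{Q_2(z_0)}u^2\,d\mu\Big)^{1/2}\\
+C\Big(\fint_{Q_2(z_0)}(|\F|+|f_2|)^q\,d\mu\Big)^{1/q}+C\Big(\fint_{Q_2(z_0)}|f_1|^p\,d\mu\Big)^{1/p},
\end{multline*}
where $C=C(n,\Lambda,K,q,R_0)$.
\end{theorem}

The second gives solvability in the whole space and in the half space. Put $m(x_n)=\mu(J\cap(x_n-2,x_n+2))$.

\begin{theorem}\label{global}
For $q\in(1,\infty)$, $K\ge1$, and $R_0\in(0,1)$ there are positive constants $\delta=\delta(n,\Lambda,K,q)$ and $\lambda_0=\lambda_0(n,\Lambda,K,q,R_0)$ with the following property. Let $\mu$ be $K$-admissible on every subinterval of $J$ of length at most $4$, and assume that $\A_r^\#(z)\le\delta$ for $r\in(0,R_0)$ and $z\in X$. Let $\lambda\ge\lambda_0$ and $\F,f_2\in L^q(X)$. Assume that $m^{1/q-1/p}f_1\in L^p(X)$ if $q\ge2$, and that $f_1=0$ if $q<2$. Then \eqref{eqn}--\eqref{conormal} has a unique weak solution $u\in W^q(X)$, and
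\begin{equation}\label{glob-est}
\norm{\cD u}_q\le C\big(\norm{\F}_q+\norm{f_2}_q+\norm{m^{1/q-1/p}f_1}_p\big),\qquad C=C(n,\Lambda,K,q,R_0).
\end{equation}
\end{theorem}

\begin{remark}
The hypotheses of the four main theorems of \cite{DP1} imply ours. The condition on the weight there is
\begin{equation}\label{DP}
\fint_{y-\rho}^{y+\rho}\mu\le K_0\,\mu(y)\quad\text{for a.e. }y.
\end{equation}

(i) In the interior and in the whole space, \eqref{DP} is assumed for $\rho<1$. Thus $\mu(I)\le2K_0|I|\operatorname{ess\,inf}_I\mu$ when $|I|<1$. A chain of overlapping intervals extends this to $|I|\le4$ with a larger constant, and \eqref{A2} and \eqref{A1} follow.

(ii) At the boundary and in the half space, $[\mu]_{A_2}\le M_0$ and \eqref{DP} is assumed for $\rho<y/2$. Then \eqref{A2} holds. With $\rho=(y-a)/5$, inequality \eqref{doub} below gives \eqref{A1}:
\[
\mu\big((a,y)\big)\le25M_0\,\mu\big((y-\rho,y)\big)\le10M_0K_0(y-a)\mu(y).
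\]

(iii) The exponent in \cite{DP1} is $p=ql_0'$, where $l_0'\in(0,1)$ is chosen so that $N(1/l_0'-1)\le2$. Since $q\ge2$, it satisfies \eqref{p}.
\end{remark}

\begin{remark}
The global statements in the arXiv text of \cite{DP1} need two amendments.

(i) The factor $m^{1/q-1/p}$ is missing there, and it cannot be dropped. Replacing $\mu$ by $c\mu$ changes neither the equation nor the hypotheses, but it multiplies $\norm{\cD u}_q$ by $c^{1/q}$ and $\norm{f_1}_p$ by $c^{1/p}$. Even a constant depending on $\mu$ does not suffice. Take $\mu=x_n^\alpha$ with $\alpha\in(-1,0)$, $\A=\Id$, $\F=0$, $f_2=0$, and let $u$ be a fixed bump function translated to height $k$. Then $\norm{\cD u}_q\approx k^{\alpha/q}$, while $\norm{f_1}_p\le Ck^{\alpha/p}$. If $f_1=0$, then \eqref{glob-est} is exactly the estimate of \cite{DP1}. If $\inf m>0$, it gives that estimate with $C$ depending also on $\inf m$.

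(ii) The half space theorem there refers to \eqref{DP} only for $y\in(0,2)$. We read the condition as holding for all $y>0$, as the proof in \cite{DP1} requires. Indeed, for $\mu(y)=|y-5|^{1/2}$ the gradient of the local solution $\int_5^{x_n}\mu^{-1}$ is not in $L^3$.
\end{remark}

We now describe the proof. Freezing the coefficients produces the error $(\bar\A-\A)Du$, whose $L^2$ norm is not obviously small. In \cite{DP1} this is overcome by weighted Sobolev--Poincar\'e inequalities, a reverse H\"older inequality, and a two-step comparison, carried out both in the interior and at the boundary. Another known route is compactness \cite{BW}; see \cite{FP} for a recent weighted instance. We simply cut the error at a large height. The part below that height is small, and the part above it can be absorbed if $Du$ is already known to be in $L^q$. This gives a local a priori estimate, with a weight vanishing at the edge of the cylinder. For $\A=\Id$ there is no error, so no prior knowledge of $Du$ is needed. A Neumann series then carries the regularity of \emph{all} local solutions along the segment from $\Id$ to $\A$.

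The rest of the argument also becomes shorter. Condition \eqref{A1} yields a single Lipschitz estimate, valid at any distance from the boundary. The terms $\lambda u$ and $f_1$ are carried as extra components, so Agmon's auxiliary variable is not needed, and the case $q<2$ follows from one duality identity. Besides elementary Hilbert space theory, we use only the unweighted Sobolev and Gagliardo--Nirenberg inequalities, Vitali's covering lemma, and Lebesgue's differentiation theorem.

Several ingredients are borrowed. Section \ref{sec3} condenses the Lipschitz estimates of \cite{DP1}, and the use of the normal flux there goes back at least to \cite{DK}. The stopping time argument is that of Acerbi and Mingione \cite{AM}, which builds on Caffarelli and Peral \cite{CP} and is also used in \cite{DP1}. Lemma \ref{solve} is Lions' form of the Lax--Milgram argument \cite{Lions}. Combining an a priori estimate with the method of continuity is standard for global problems, as in \cite{Kry}. Neumann series for gradient estimates appear in \cite{Mey}, and distance-weighted norms in \cite{DN}. Our contribution is to run the continuity argument on local solutions, and to organize the proof around \eqref{A1}.

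Section \ref{sec2} contains the $L^2$ theory and Section \ref{sec3} the Lipschitz estimate. Theorems \ref{local} and \ref{global} are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Weighted Sobolev and energy inequalities}\label{sec2}

We first fix notation. We use the metric
\[
\varrho(z,\tilde z)=\max\{|t-\tilde t|^{1/2},|x'-\tilde x'|,|x_n-\tilde x_n|\}
\]
and the relative balls $B_r(z)=\{\tilde z\in X:\varrho(z,\tilde z)<r\}$, $z\in\bar X$. If $B=B_r(z)$, then $kB=B_{kr}(z)$. The test functions for $X$ are the elements of $C_0^\infty(\{t<T\})$, and those for $B_r(z)$ are the ones supported in $\{\varrho(\cdot,z)<r\}$. In Theorem \ref{local} we take $T=t_0$ and identify $Q_r(z_0)$ with $B_r(z_0)$.

Unless we say otherwise, constants depend only on $n,\Lambda,K$. The weight is $K$-admissible on the $x_n$-range of every ball considered, and we may multiply it by a constant. For intervals $I'\subset I$, the inequality $|I'|^2\le\mu(I')\int_I\mu^{-1}$ and \eqref{A2} give
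\begin{equation}\label{doub}
\mu(I)\le K(|I|/|I'|)^2\mu(I').
\end{equation}
In particular, $\mu$ is doubling on these balls.

Fix a function $b\in L^N$. For $\cF$ with values in $\bR^{n+2}$, the notation $\cL_\A u=\cF$ in $\cO$ means that
\begin{equation}\label{weak}
\fa_\A(u,\varphi)=\int\cF\cdot(\cD\varphi,b\varphi)\,d\mu
\end{equation}
for all test functions for $\cO$. Thus \eqref{eqn}--\eqref{conormal} is the case $\cF=(\F,f_2,f_0)$ with $f_1=bf_0$. Shorter vectors are padded with zeros.

\begin{lemma}\label{dense}
Let $1<s<\infty$, $s'=s/(s-1)$, and let $\cO$ be $X$ or $B_r(z)$. Suppose that $u\in W^s(\cO)$ and $\cL_\A u=\cF\in L^s$, where the last component of $\cF$ is zero. Then \eqref{weak} holds for every $\varphi$ with $\varphi,D\varphi,\varphi_t\in L^{s'}$ that vanishes near $\{t=T\}$ and, if $\cO=B_r(z)$, near $\{\varrho(\cdot,z)=r\}$.
\end{lemma}

\begin{proof}
After a cutoff, $\varphi$ has bounded support. Let $\eta$ be a mollifier supported in $\{|\xi|<1,\ \xi_n>1/2\}\subset\bR^{n+1}$, and put $\varphi^\ve(z)=\int\varphi(z+\ve\xi)\eta(\xi)\,d\xi$. This only uses values of $\varphi$ at larger $x_n$, so for small $\ve$ it agrees on $X$ with a test function. By Jensen's inequality and \eqref{A1},
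\[
\int|\varphi^\ve|^{s'}d\mu\le C\int|\varphi|^{s'}\,\frac{\mu(J\cap(x_n-\ve,x_n))}{\ve}\,dx\,dt\le C\int|\varphi|^{s'}d\mu.
\]
Since continuous compactly supported functions are dense in $L^{s'}$, it follows that $\varphi^\ve\to\varphi$ in $L^{s'}$. The same argument applies to $D\varphi$ and $\varphi_t$.
\end{proof}

We write $v_\ve$ for the convolution of $v$ in $t$ with an even mollifier. Then
\begin{equation}\label{skew}
\int a_0\,v\,\partial_tw_\ve\,d\mu=-\int a_0\,w\,\partial_tv_\ve\,d\mu.
\end{equation}

\begin{lemma}[Caccioppoli's inequality]\label{cacc}
If $w\in W^2(B_r(z))$, $\cL_\A w=0$, and $\zeta\in C_0^\infty(\{\varrho(\cdot,z)<r\})$, then
\[
\int\zeta^2|\cD w|^2\,d\mu\le C\int(|D\zeta|^2+|\zeta\zeta_t|)\,w^2\,d\mu.
\]
\end{lemma}

\begin{proof}
Suppose first that $\zeta$ vanishes near $\{t=T\}$. Test with $\zeta(\zeta w)_\ve$, use \eqref{skew}, and let $\ve\to0$. This gives
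\[
\int\big(\A\nabla w\cdot\nabla(\zeta^2w)+\lambda\zeta^2w^2\big)\,d\mu=\int a_0\zeta\zeta_tw^2\,d\mu,
\]
and Young's inequality gives the claim. In general, replace $\zeta$ by $\chi(t)\zeta$, where $\chi\ge0$ is nonincreasing and vanishes near $T$. The additional term on the right is nonpositive, so we may let $\chi\uparrow1$.
\end{proof}

\begin{lemma}[Sobolev's inequality]\label{sob}
Let $z_0$ and $I_0$ be as in Theorem \ref{local}, with $\mu(I_0)=1$. Every test function $\varphi$ for $B_2(z_0)$ satisfies
\[
\norm\varphi_2\le C\norm{D\varphi}_2,\qquad\norm\varphi_{2N/(N-2)}\le C\big(\sup_t\norm{\varphi(t)}_2+\norm{D\varphi}_2\big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $\phi(y)=\norm{\varphi(t,\cdot,y)}_{L^2(dx')}$. Since $\phi$ vanishes at the right end of $I_0$, the Cauchy--Schwarz inequality and \eqref{A2} give
\[
\sup_{I_0}\phi\le\int_{I_0}|\phi'|\,dy\le C\norm{D\varphi(t)}_2.
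\]
This proves the first inequality. For constant $\mu$ and $N=n+2$, the second is the classical parabolic embedding \cite[Ch.~II, \S3]{LSU}.

Let $N=n+3$, $\kappa=2(n+3)/(n+1)$, and $\beta=2(n-1)/(n+1)$. The Gagliardo--Nirenberg inequality in $\bR^{n-1}$ \cite{Nir}, which is trivial if $n=1$, states that
\[
\int|\varphi|^\kappa\,dx'\le C\norm{D_{x'}\varphi}_{L^2(dx')}^\beta\,\phi^{8/(n+1)}.
\]
Integrate against $\mu(y)\,dy$. By H\"older's inequality and the bound on $\sup\phi$,
\[
\norm{\varphi(t)}_\kappa^\kappa\le C\norm{D\varphi(t)}_2^\beta\Big(\int_{I_0}\phi^4\mu\,dy\Big)^{2/(n+1)}\le C\norm{D\varphi(t)}_2^2\,\norm{\varphi(t)}_2^{\kappa-2}.
\]
It remains to integrate in $t$.
\end{proof}

\begin{lemma}[$L^2$ solvability]\label{solve}
Let $\cO=B_2(z_0)$, $\mu(I_0)=1$, and $\norm b_N\le1$; or let $\cO=X$, $\lambda>0$, and $b=0$. There is a linear map $S_\A:L^2(\cO)^{n+2}\to W^2(\cO)$ such that
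\[
\cL_\A S_\A G=G\quad\text{in }\cO,\qquad\norm{\cD S_\A G}_2\le C\norm G_2.
\]
In the first case we also have $\norm{S_\A G}_2\le C\norm G_2$.
\end{lemma}

\begin{proof}
Let $\cH$ be the closure of the test functions in $W^2(\cO)$. It is a Hilbert space with the norm $\norm{\cD v}_2$, by Lemma \ref{sob} or because $\lambda>0$. For a test function $\varphi$, define $\varphi^*\in\cH$ by $(v,\varphi^*)_\cH=\fa_\A(v,\varphi)$ for all $v\in\cH$. The choice $v=\varphi1_{\{t>s\}}\in\cH$ gives, for every $s$,
\[
\tfrac12\norm{\varphi(s)}_2^2+\norm{1_{\{t>s\}}\cD\varphi}_2^2\le\Lambda\norm{\cD\varphi}_2\norm{\varphi^*}_\cH.
\]
Hence $\sup_s\norm{\varphi(s)}_2+\norm{\cD\varphi}_2\le C\norm{\varphi^*}_\cH$. H\"older's inequality and Lemma \ref{sob} then give $\norm{b\varphi}_2\le C\norm{\varphi^*}_\cH$. Therefore
\[
\varphi^*\mapsto\int G\cdot(\cD\varphi,b\varphi)\,d\mu
\]
is a well-defined linear functional of norm at most $C\norm G_2$. Let $S_\A G$ be its Riesz representative in the closure of the set of all $\varphi^*$. The last assertion follows from Lemma \ref{sob}.
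\end{proof}

\section{Lipschitz estimates}\label{sec3}

\begin{proposition}\label{lip}
Let $z\in X$, and let $\bar\A$ depend only on $x_n$. If $w\in W^2(B_{2r}(z))$ and $\cL_{\bar\A}w=0$ in $B_{2r}(z)$, then
\[
\norm{\cD w}_{L^\infty(B_r(z))}^2\le C\fint_{B_{2r}(z)}|\cD w|^2\,d\mu.
\]
\end{proposition}

\begin{proof}
Admissibility is invariant under dilations and $C$ is to be independent of $\lambda$, so we may take $r=1$. Write $B_\rho=B_\rho(z)$ and $I_\rho=J\cap(x_n-\rho,x_n+\rho)$. Normalize $\mu(I_2)=1$, and put $E=\norm{\cD w}_{L^2(B_2)}$. By mollifying in $z'$, using only past times, we may assume that $w$ and all its $z'$-derivatives are solutions in $W^2(B_{7/4})$.

\smallskip\noindent\textbf{Step I: tangential derivatives.}
Let $\partial$ denote any of the operators $\partial_t$, $D_1,\dots,D_{n-1}$, or multiplication by $\sqrt\lambda$. Each maps solutions to solutions. We claim that for $3/2\le\rho<\rho'\le7/4$,
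\begin{equation}\label{tang}
\norm{\partial w}_{L^2(B_\rho)}+\norm{\cD\partial w}_{L^2(B_\rho)}\le C_{\rho,\rho'}\norm{\cD w}_{L^2(B_{\rho'})}.
\end{equation}
By Lemma \ref{cacc}, it suffices to bound $\partial w$ on an intermediate ball. This is trivial unless $\partial=\partial_t$. In that case take a cutoff $0\le\zeta\le1$ supported in $\{\varrho(\cdot,z)<\rho'\}$. Lemma \ref{cacc}, applied to $w_t$ and $\zeta^3$, gives $\norm{\cD(\zeta^4w_t)}_2\le C\norm{\zeta^2w_t}_2$. Since $w_t\in L^2$, we may put the time derivative on $w$ in the equation and test with $\zeta^4w_t$. We obtain
\[
\norm{\zeta^2w_t}_2^2\le C\norm{\cD w}_{L^2(B_{\rho'})}\norm{\cD(\zeta^4w_t)}_2\le C\norm{\cD w}_{L^2(B_{\rho'})}\norm{\zeta^2w_t}_2,
\]
which proves \eqref{tang}.

For $y\in I_{3/2}$ let
\[
h(y)=\sup_{\tilde z'}\Big(|\cD w|+\sum_\partial\big(|\partial w|+|\cD\partial w|\big)\Big)(\tilde z',y),
\]
where $\tilde z'$ runs over the cross-section of $B_1$. Iterating \eqref{tang} bounds all $z'$-derivatives of $\cD w$, $\partial w$, and $\cD\partial w$ of order at most $n$ by $CE$ in $L^2(B_{3/2})$. The Sobolev embedding in $z'$ therefore gives
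\begin{equation}\label{h}
\int_{I_{3/2}}h^2\mu\,dy\le CE^2.
\end{equation}
For fixed $\tilde z'$ we get, from \eqref{h} and \eqref{A2},
\[
\sup_{I_{3/2}}|\partial w|\le C\int_{I_{3/2}}\big(|\partial w|+|D_n\partial w|\big)\,dy\le C\int_{I_{3/2}}h\,dy\le CE.
\]
This bounds $D_{x'}w$ and $\sqrt\lambda w$ on $B_1$.

\smallskip\noindent\textbf{Step II: the normal derivative.}
Put
\[
U=\sum_j\bar\A_{nj}D_jw,\qquad V=a_0w_t+\lambda w-\sum_{i<n}\sum_j\bar\A_{ij}D_{ij}w,
\]
so that $|U|+|V|\le Ch$. Extend $\mu U$ and $\mu V$ by zero outside $J$. Since test functions need not vanish on the boundary of $J$, the equation says that for a.e. $\tilde z'$,
\[
D_n(\mu U)=\mu V\quad\text{on the whole interval }(x_n-3/2,x_n+3/2).
\]
Let $y\in I_1$ and $I=J\cap(y-1/2,y)$. Integrate the derivative of $(1-2(y-s))(\mu U)(s)$ over $y-1/2<s<y$. By \eqref{h}, for a.e. $y$,
\[
\mu(y)|U(\tilde z',y)|\le\int_I(2|U|+|V|)\mu\,ds\le CE\,\mu(I)^{1/2}.
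\]
By \eqref{doub}, $1=\mu(I_2)\le C\mu(I)/|I|^2$. Together with \eqref{A1} this gives
\[
\mu(I)^{1/2}\le C\mu(I)/|I|\le C\mu(y).
\]
Hence $|U|\le CE$ a.e. on $B_1$. Since $\bar\A_{nn}\ge\Lambda^{-1}$, Step I now bounds $D_nw$.
\end{proof}

\section{Local $W^{1,q}$-regularity and proof of Theorem \ref{local}}\label{sec4}

Throughout this section we assume the hypotheses of Theorem \ref{local}, with $T=t_0$ and $\mu(I_0)=1$. We also fix $b$ with $\norm b_N\le1$. The operators $S_\A$ are those of Lemma \ref{solve} on $B_2(z_0)$, and data are extended by zero. On $\Omega=B_{3/2}(z_0)$ define
\[
d(z)=\tfrac32-\varrho(z,z_0),\qquad\omega=d^{(n+3)/2},\qquad\norm G_Y=\norm G_{L^2(\Omega)}+\norm{\omega G}_{L^q(\Omega)}.
\]
Let $Y$ be the Banach space of vector fields for which this norm is finite.

\subsection{Solution decomposition}
Call $B_r(z)$ \emph{small} if $z\in\Omega$ and $r\le r(z):=R_0d(z)/4$. A small ball lies in $\Omega$, and $\omega$ is comparable to $\omega(z)$ on it. It is also contained in the cylinder $Q_{2r}(\hat z)$, which has comparable measure, where $\hat z=(\min\{t+r^2,t_0\},x)\in Q_{3/2}(z_0)$. Since $2r<R_0$, the matrix $\bar\A(x_n)=\bar\A_{2r,\hat z}(x_n)$ satisfies
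\begin{equation}\label{osc}
\fint_{B_r(z)}|\A-\bar\A|\,d\mu\le C\delta.
\end{equation}

Let $u\in W^2(\Omega)$ solve $\cL_\A u=\cF\in L^2(\Omega)$. Suppose that $10B$ is small, and let $\bar\A$ be the matrix attached to $10B$. Put
\[
G=\big(\cF+(\bar\A-\A)Du\big)1_{10B},\qquad v=S_{\bar\A}G.
\]
Then $\cL_{\bar\A}(u-v)=0$ in $10B$. By Lemma \ref{solve} and Proposition \ref{lip},
\begin{equation}\label{dec}
\begin{split}
\fint_{10B}|\omega\cD v|^2\,d\mu&\le C\fint_{10B}|\omega G|^2\,d\mu,\\
\norm{\omega\cD(u-v)}^2_{L^\infty(5B)}&\le C\fint_{10B}\big(|\omega\cD u|^2+|\omega G|^2\big)\,d\mu.
\end{split}
\end{equation}

\subsection{Level set estimates}

\begin{proposition}\label{apriori}
For $q>2$ there are $\delta=\delta(n,\Lambda,K,q)>0$ and $C_0=C_0(n,\Lambda,K,q,R_0)$ with the following property. Let $u\in W^2(\Omega)$ solve $\cL_\A u=\cF\in Y$ in $\Omega$. If either $\cD u\in Y$ or $\A=\Id$, then
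\[
\norm{\cD u}_Y\le C_0\big(\norm{\cD u}_{L^2(\Omega)}+\norm\cF_Y\big).
\]
\end{proposition}

\begin{proof}
Put $g=\omega|\cD u|$, $h=\omega|\cF|$, and $E=\norm{\cD u}_{L^2(\Omega)}+\norm\cF_Y$. Let $\ve\in(0,1)$ and $L>1$ be constants to be chosen, and set $\delta=\ve/L^2$. For a level $\tau>0$ define
\[
H=g^2+\ve^{-1}h^2+\ve^{-1}g^21_{\{g>L\tau\}}.
\]
If $\A=\Id$, we omit the last term, here and below.

If $r(z)/10\le r\le r(z)$, then $\mu(B_r(z))\ge c(R_0d(z))^{n+3}=cR_0^{n+3}\omega(z)^2$ by \eqref{doub}. Hence, for these radii,
\[
\fint_{B_r(z)}H\,d\mu\le C\ve^{-1}R_0^{-n-3}E^2=:\tau_0^2.
\]
Let $\tau>\tau_0$. For a.e. $z$ with $g(z)>\tau$, the average of $H$ over $B_r(z)$ exceeds $\tau^2$ when $r$ is close to $0$. Take the largest $r\le r(z)$ for which this average equals $\tau^2$. Then $r<r(z)/10$. By Vitali's lemma there are disjoint balls $B_i$ of this kind such that the $5B_i$ cover $\{g>\tau\}$ up to a null set. Each $10B_i$ is small, and
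\begin{equation}\label{stop}
\fint_{B_i}H\,d\mu=\tau^2,\qquad\fint_{10B_i}H\,d\mu\le\tau^2.
\end{equation}

Decompose $u$ on $10B_i$ as above, and cut the error at the height $L\tau$:
\[
|\omega G|^2\le2h^2+2|\A-\bar\A|^2g^2\le C\big(h^2+g^21_{\{g>L\tau\}}+L^2\tau^2|\A-\bar\A|\big).
\]
If $\A=\Id$, then $\bar\A=\Id$ and only the term $h^2$ is present. In both cases \eqref{osc} and \eqref{stop} give $\fint_{10B_i}|\omega G|^2\,d\mu\le C\ve\tau^2$. By \eqref{dec}, there is $C_1=C_1(n,\Lambda,K)\ge1$ such that $g\le C_1\tau+\omega|\cD v|$ on $5B_i$. Thus $g\le2\omega|\cD v|$ at the points of $5B_i$ where $g>2C_1\tau$, and
\begin{equation}\label{one}
\int_{5B_i\cap\{g>2C_1\tau\}}g^2\,d\mu\le C\ve\tau^2\mu(B_i).
\end{equation}
On the other hand, we have pointwise
\[
H\le\tfrac12\tau^2+g^21_{\{g>\tau/2\}}+\ve^{-1}h^21_{\{h>\sqrt\ve\tau/2\}}+\ve^{-1}g^21_{\{g>L\tau\}}.
\]
By the equality in \eqref{stop}, $\frac12\tau^2\mu(B_i)$ is at most the integral of the last three terms over $B_i$. Write $\Psi_g(\tau)=\int_{\{g>\tau\}}g^2\,d\mu$, and define $\Psi_h$ in the same way. Summing \eqref{one} over $i$, we obtain for $\tau>\tau_0$
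\begin{equation}\label{level}
\Psi_g(2C_1\tau)\le C_2\big[\ve\Psi_g(\tau/2)+\Psi_h(\sqrt\ve\tau/2)+\Psi_g(L\tau)\big],
\end{equation}
where $C_2=C_2(n,\Lambda,K)$. Now fix $\ve$ and $L$, and hence $\delta$, so that
\[
C_2\big(2^{q-2}\ve+L^{2-q}\big)\le\tfrac12(2C_1)^{2-q}.
\]

Put $P(k)=\int_0^k\tau^{q-3}\Psi_g(\tau)\,d\tau$. This is finite for $k<\infty$, and $P(\infty)=\norm g_q^q/(q-2)$. Multiply \eqref{level} by $\tau^{q-3}$ and integrate over $(0,k)$. For $\tau\le\tau_0$, use the bound $\Psi_g\le CE^2$ in place of \eqref{level}. We get
\[
(2C_1)^{2-q}P(k)\le C_2\big[2^{q-2}\ve P(k)+L^{2-q}P(Lk)\big]+C'E^q,
\]
where $C'=C'(n,\Lambda,K,q,R_0)$. If $\cD u\in Y$, take $k=\infty$ and absorb the terms in brackets. If $\A=\Id$, the term $P(Lk)$ is absent, so we absorb for finite $k$ and then let $k\to\infty$. In either case $\norm g_q\le C_0E$ for a suitable $C_0$, which proves the proposition.
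\end{proof}

\subsection{Proof of Theorem \ref{local}}\mbox{}

\smallskip\noindent\textbf{Step I: removal of the a priori assumption.}
Let $q>2$. For $\sigma\in[0,1]$, the matrices $\A_\sigma=(1-\sigma)\Id+\sigma\A$ satisfy \eqref{ell} and the oscillation hypothesis. Call $\sigma$ \emph{good} if every $u\in W^2(\Omega)$ with $\cL_{\A_\sigma}u=\cF\in Y$ has $\cD u\in Y$. By Proposition \ref{apriori}, $0$ is good.

Suppose that $\sigma$ is good. By Lemma \ref{solve} and Proposition \ref{apriori}, the operator $\cR G=(\cD S_{\A_\sigma}G)|_\Omega$ is bounded on $L^2(\Omega)$ and on $Y$. Both norms are at most a constant $C_3$ that does not depend on $\sigma$. Let $\sigma'\in[0,1]$ satisfy $|\sigma'-\sigma|\le1/(4\Lambda C_3)$, and let $u\in W^2(\Omega)$ solve $\cL_{\A_{\sigma'}}u=\cF\in Y$. Define the multiplication operator $M$ by
\[
M(\xi,s)=\big((\A_\sigma-\A_{\sigma'})\xi,0,0\big),\qquad(\xi,s)\in\bR^n\times\bR.
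\]
Then $\cL_{\A_\sigma}u=\cF+M\cD u$, so the function $w=u-S_{\A_\sigma}M\cD u$ solves $\cL_{\A_\sigma}w=\cF$ in $\Omega$. Since $\sigma$ is good,
\[
(1-\cR M)\cD u=\cD w\in Y.
\]
The operator $\cR M$ has norm at most $1/2$ on $L^2(\Omega)$ and on $Y$. The first bound gives $\cD u=\sum_{k\ge0}(\cR M)^k\cD w$, and the second shows that this series converges in $Y$. Hence $\sigma'$ is good, and after finitely many steps so is $1$.

Since $\omega\ge c$ on $B_1(z_0)$, Proposition \ref{apriori} now shows that every $u\in W^2(\Omega)$ with $\cL_\A u=\cF\in L^q(\Omega)$ satisfies
\begin{equation}\label{loc}
\norm{\cD u}_{L^q(B_1(z_0))}\le C\big(\norm{\cD u}_{L^2(\Omega)}+\norm\cF_{L^q(\Omega)}\big),\qquad C=C(n,\Lambda,K,q,R_0).
\end{equation}
For $q=2$ this inequality is trivial.

\smallskip\noindent\textbf{Step II: the data.}
Norms are now taken over $B_2(z_0)$. By H\"older's inequality we may assume that $1/p=1/q+1/N$. Factor $f_1=bf_0$ with
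\[
b=\big(|f_1|/\norm{f_1}_p\big)^{p/N},\qquad\text{so that}\qquad\norm b_N=1,\quad\norm{f_0}_q=\norm{f_1}_p.
\]
Here $f_0=0$ where $f_1=0$, and $b=0$ if $f_1\equiv0$. Then $\cL_\A u=\cF$ with $\cF=(\F,f_2,f_0)\in L^q$. The function $u-S_\A\cF$ solves the homogeneous equation in $B_2(z_0)$, so Lemmas \ref{cacc} and \ref{solve} give
\[
\norm{\cD u}_{L^2(\Omega)}\le C\big(\norm u_2+\norm\cF_2\big).
\]
Inserting this in \eqref{loc} proves the theorem, because $\mu(B_1(z_0))$ and $\mu(B_2(z_0))$ are comparable to $1$.\qed

\section{Proof of Theorem \ref{global}}\label{sec5}

We may assume that $R_0<1/4$, and we take $b=0$. Constants may now depend also on $q$ and $R_0$. If $T<\infty$, the bound on $\A_r^\#(z)$ extends to $t=T$ by continuity.

\smallskip\noindent\textbf{Case I: $q\ge2$.}
Let $E$ be the sum of the norms on the right of \eqref{glob-est}. We first prove \eqref{glob-est} for every solution in $W^q(X)$ or in $W^2(X)$.

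Choose lattice points $z_j\in\bar X$ such that the cylinders $Q_1(z_j)$ cover $X$. Write $i\sim j$ if $Q_2(z_i)$ meets $Q_2(z_j)$. Each $j$ has a bounded number of such neighbors. By \eqref{doub}, the numbers $m_j=\mu(Q_2(z_j))$ are comparable for neighbors, and $m\approx m_j$ on $Q_2(z_j)$. Theorem \ref{local} gives
\begin{equation}\label{piece}
\int_{Q_1(z_j)}|\cD u|^q\,d\mu\le C(U_j+E_j),
\end{equation}
where
\begin{align*}
U_j&=m_j^{1-q/2}\norm u^q_{L^2(Q_2(z_j))},\\
E_j&=\norm{(\F,f_2)}^q_{L^q(Q_2(z_j))}+\norm{m^{1/q-1/p}f_1}^q_{L^p(Q_2(z_j))}.
\end{align*}
Since $p\le q$, we have $\sum_jE_j\le CE^q$. By H\"older's inequality and \eqref{piece},
\[
U_j\le\int_{Q_2(z_j)}|u|^q\,d\mu\le C\lambda^{-q/2}\sum_{i\sim j}(U_i+E_i).
\]
Multiply by $\theta_j=\min\{1,km_j^{q/2-1}\}$ and sum over $j$. These factors are comparable for neighbors, uniformly in $k>0$. Moreover, $\sum_j\theta_jU_j<\infty$ whether $u\in L^q$ or $u\in L^2$. For $\lambda\ge\lambda_0$, with $\lambda_0$ large, we can therefore absorb and obtain $\sum_j\theta_jU_j\le CE^q$. Letting $k\to\infty$ and summing \eqref{piece} proves \eqref{glob-est}, and with it uniqueness.

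If the data are bounded and have bounded support, Lemma \ref{solve} with $G=(\F,f_2+f_1/\sqrt\lambda)$ gives a solution in $W^2(X)$. By \eqref{glob-est} it lies in $W^q(X)$. For general data, approximate by truncation. By \eqref{glob-est}, the corresponding solutions converge in $W^q(X)$ to a solution.

\smallskip\noindent\textbf{Case II: $1<q<2$.}
If $T<\infty$, extend $\A$ evenly across $t=T$. A cylinder of radius $r$ folds, at most two-to-one, into a cylinder of the same radius and the same spatial base lying in $\{t\le T\}$. Also, $\A_r^\#(z)\le2\fint_{Q_r(z)}|\A-\bar\A|\,d\mu$ for any $\bar\A(x_n)$. Hence the extended matrix has oscillation at most $4\delta$, and so does $\A^{\mathsf T}(-t,x)$.

Let $G:X\to\bR^{n+1}$ be bounded, with bounded support contained in $\{t<T'\}$ for some $T'<T$. Apply Case I with the exponent $q'=q/(q-1)$, after reversing time. We obtain $\psi\in W^2\cap W^{q'}$, defined for all $t\in\bR$, such that $\norm{\cD\psi}_{q'}\le C\norm G_{q'}$ and
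\[
\int(a_0\psi\varphi_t+\A\nabla\varphi\cdot\nabla\psi+\lambda\psi\varphi)\,d\mu=\int G\cdot\cD\varphi\,d\mu
\]
for all $\varphi\in C_0^\infty(\bR^{n+1})$. By the uniqueness in Case I, $\psi=0$ for $t>T'$.

Let $s\in\{q,2\}$, and let $u\in W^s(X)$ solve $\cL_\A u=\cF$ with $\cF=(\F,f_2)\in L^s\cap L^q$. By Lemma \ref{dense}, we may test the equation of $u$ with $\psi_\ve$ and the equation of $\psi$ with $u_\ve$. In the second test, $u$ is first cut off near $t=T$, where $\psi$ and $G$ vanish. The terms with time derivatives agree by \eqref{skew}. Subtracting and letting $\ve\to0$, we find
\[
\int_XG\cdot\cD u\,d\mu=\int_X\cF\cdot\cD\psi\,d\mu\le C\norm\cF_q\norm G_{q'}.
\]
As $G$ is arbitrary, $\norm{\cD u}_q\le C\norm\cF_q$. With $s=q$, this gives \eqref{glob-est} and uniqueness. With $s=2$, it shows that $S_\A\cF\in W^q(X)$ for $\cF\in L^2\cap L^q$, and existence for all $\cF\in L^q$ follows by density.\qed

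\begin{thebibliography}{99}

\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. 136 (2007), 285--320.

\bibitem{BW} S.-S. Byun and L. Wang, \emph{Elliptic equations with BMO coefficients in Reifenberg domains}, Comm. Pure Appl. Math. 57 (2004), 1283--1310.

\bibitem{CP} L. A. Caffarelli and I. Peral, \emph{On $W^{1,p}$ estimates for elliptic equations in divergence form}, Comm. Pure Appl. Math. 51 (1998), 1--21.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CMP} D. Cao, T. Mengesha, and T. Phan, \emph{Weighted-$W^{1,p}$ estimates for weak solutions of degenerate and singular elliptic equations}, arXiv:1612.05583.

\bibitem{DK} H. Dong and D. Kim, \emph{Parabolic and elliptic systems in divergence form with variably partially BMO coefficients}, SIAM J. Math. Anal. 43 (2011), 1075--1098.

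\bibitem{DP1} H. Dong and T. Phan, \emph{Regularity theory for parabolic equations with singular degenerate coefficients}, arXiv:1802.09294.

\bibitem{DP2} H. Dong and T. Phan, \emph{On parabolic and elliptic equations with singular or degenerate coefficients}, arXiv:2007.04385.

\bibitem{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

\bibitem{FKS} E. B. Fabes, C. E. Kenig, and R. P. Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem{FP} J. Fang and T. Phan, \emph{Non-homogeneous parabolic conormal boundary problem with singular-degenerate coefficients}, arXiv:2611.23210.

\bibitem{KK} D. Kim and N. V. Krylov, \emph{Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others}, SIAM J. Math. Anal. 39 (2007), 489--506.

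\bibitem{Kry} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, Berlin, 1961.

\bibitem{MP} T. Mengesha and T. Phan, \emph{Weighted $W^{1,p}$-estimates for weak solutions of degenerate elliptic equations with coefficients degenerate in one variable}, arXiv:1612.07371.

\bibitem{Mey} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa 13 (1959), 115--162.

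\bibitem{Saw} E. Sawyer, \emph{Weighted inequalities for the one-sided Hardy--Littlewood maximal functions}, Trans. Amer. Math. Soc. 297 (1986), 53--61.

\end{thebibliography}

\end{document}
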